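\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ord}{ord}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\N}{\mathbb N}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Torsion Class Groups of Half-Factorial Dedekind Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which torsion abelian groups are class groups of half-factorial Dedekind domains, allowing both elements of infinite height and arbitrarily many primes. We prove a structure theorem for every such group. This solves the realization problem for all torsion groups $G$ such that, for each prime $p$, one of the subgroups $p^{\omega+e}G_p$ ($e\in\N$) is countable: $G$ occurs if and only if it is simply presented. For a $p$-group whose first Ulm subgroup is bounded or countable, we also obtain a dichotomy. Either it is the class group of a half-factorial Dedekind domain, or every Krull monoid with that class group has infinite elasticity.
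\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Let $H$ be a Krull monoid, for instance the monoid of non-zero elements of a Dedekind domain (see Sect.~\ref{sec:2} for terminology). The \evid{elasticity} of $H$ is the supremum of the ratios $m/n$ such that a product of $m\ge1$ atoms of $H$ is also a product of $n$ atoms, and $H$ is \evid{half-factorial} if its elasticity is at most $1$. We call an abelian group \evid{realizable} if it is the class group of a half-factorial Dedekind domain.

By a theorem of L.~Claborn \cite{Cl66}, every abelian group is the class group of a Dedekind domain. The question of which groups are realizable goes back to work of L.~Skula \cite{Sk76} and A.~Zaks \cite{Za76} in the 1970s, and it was long conjectured that all of them are, see \cite[Remark 12]{ChGe24}. A.~Geroldinger and R.~G\"obel \cite{GeGo03} confirmed this for Warfield groups, and hence for simply presented torsion groups. In the opposite direction, the closest earlier work is a recent preprint of H.~Kim \cite{Ki26}, which finds a restriction on arbitrary half-factorial generating sets and deals with $p$-groups and their torsion completions. We claim no priority for the failure of the conjecture as such, nor for torsion-complete $p$-groups as counterexamples.

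Our subject is the classification problem that remains: Is the sufficient condition of Geroldinger and G\"obel also necessary for torsion groups? Two difficulties arise. A $p$-adic approximation determines an element of a torsion group $G$ only modulo $p^\omega G$, and the error may have arbitrarily large order, either because $G$ has elements of infinite height or because other primes are present. Moreover, there is no evident reason for the primary components of a realizable group to be realizable. We prove the following results, which to our knowledge are new:
\begin{enumerate}[label=(\textsc{r}\arabic*)]
\item If $G$ is \emph{any} realizable torsion group, then for every prime $p$ and every $e\in\N$ the Ulm factor $G_p/p^\omega G_p$ is a direct sum of cyclic groups, up to a summand of cardinality at most $\max(\aleph_0,|p^{\omega+e}G_p|)$ (Theorem \ref{thm:structure}). Nothing is assumed about the other components of $G$.
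\item If, for each prime $p$, some $p^{\omega+e}G_p$ is countable, then the torsion group $G$ is realizable if and only if it is simply presented (Theorem \ref{thm:class}). This covers all torsion groups with a countable first Ulm subgroup, and all reduced torsion groups whose components have length less than $\omega+\omega$.
\item If $G$ is a $p$-group with $p^\omega G$ bounded or countable, and $G$ is not simply presented, then every Krull monoid with class group $G$ has infinite elasticity (Theorem \ref{thm:elastic}).
\end{enumerate}
We do not settle the problem for all torsion groups; Sect.~\ref{sec:5} explains what is missing.

One step of the proof is phrased in the language of S.~Tringali's approach to factorization \cite{Tr22}, in which units and irreducibles are defined by a preorder rather than by divisibility, and so make sense even in a group. To show that a certain $p$-adic limit lies in a subgroup $K$, we introduce a preorder whose units are the elements of $K$. It compares elements by the least weight needed to approximate them. The optimal approximations of an irreducible turn out to be so rigid that no irreducible can exist, and Tringali's factorization theorem then forces every element to be a unit. This is done in Sect.~\ref{sec:3}, and the results above are derived in Sect.~\ref{sec:4}.

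\section{Preliminaries}\label{sec:2}

We collect here the notation and the published results on which the proofs depend.

\subsection{Abelian groups}\label{sec:2.1}
We let $\N$ be the set of non-negative integers, and ``countable'' includes ``finite''. Groups are abelian and written additively. For a torsion group $G$ and a prime $p$, we write $G_p$ for the $p$-component and $G_{p'}$ for the sum of the other components. We set $p^\omega G:=\bigcap_n p^nG$ and $p^{\omega+e}G:=p^e(p^\omega G)$, so that
\[
p^{\omega+e}G=p^{\omega+e}G_p\oplus G_{p'}\qquad\text{for every }e\in\N.
\]
A group is \evid{$\Sigma$-cyclic} if it is a direct sum of cyclic groups. A $p$-group is \evid{simply presented} if it has a presentation whose relations all have the form $px=y$ or $px=0$, with $x$ and $y$ generators. A torsion group is simply presented if its components are. We use the following facts, for which see \cite{Fu15}.
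\begin{enumerate}[label=(\textsc{g}\arabic*)]
\item\label{G1} A countable $p$-group $A$ with $p^\omega A=0$ is $\Sigma$-cyclic (Pr\"ufer). Bounded groups and subgroups of $\Sigma$-cyclic groups are $\Sigma$-cyclic.
\item\label{G2} A pure subgroup with a $\Sigma$-cyclic quotient is a direct summand (Kulikov).
\item\label{G3} Countable $p$-groups are simply presented, and a $p$-group $A$ with $p^\omega A=0$ is simply presented if and only if it is $\Sigma$-cyclic. For any ordinal $\alpha$, a $p$-group $A$ is simply presented if and only if $p^\alpha A$ and $A/p^\alpha A$ are (Nunke).
\end{enumerate}
If $A$ is a $p$-group and $p^{\omega+e}A$ is countable, then $p^\omega A$ is simply presented by \ref{G1} and \ref{G3}. In that case, therefore,
\begin{equation}\label{eq:nunke}
A\text{ is simply presented}\iff A/p^\omega A\text{ is $\Sigma$-cyclic}.
\end{equation}

The next lemma is a variant of P.~Hill's criterion by families of nice subgroups, cf.~\cite[Ch.~11]{Fu15}.

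\begin{lemma}\label{lem:hill}
Let $Q$ be a $p$-group, and let $\mathcal D$ be a family of subgroups that contains $0$, is closed under arbitrary sums, and has a countable member through each element of $Q$. Let $C_0\in\mathcal D$, and assume that $p^\omega(Q/D)=0$ for all $D\in\mathcal D$ containing $C_0$. Then $Q$ is the direct sum of a $\Sigma$-cyclic group and a group of cardinality at most $\max(\aleph_0,|C_0|)$.
\end{lemma}

\begin{proof}
Let $D\in\mathcal D$ be pure in $Q$, let $\lambda$ be an infinite cardinal, and let $X\subseteq Q$ with $|X|\le\lambda$. Choose members $D_1\subseteq D_2\subseteq\cdots$ of $\mathcal D$ containing $D\cup X$, with $|D_i/D|\le\lambda$, such that an element of $D_i/D$ divisible by $p^j$ in $Q/D$ is divisible by $p^j$ in $D_{i+1}/D$. Their union $D'$ is in $\mathcal D$, and $|D'/D|\le\lambda$. Since $D'/D$ is pure in $Q/D$, the subgroup $D'$ is pure in $Q$.

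Starting from $D=0$ and $X=C_0$, we get a pure $C\in\mathcal D$ with $C_0\subseteq C$ and $|C|\le\max(\aleph_0,|C_0|)$. Iterating with $\lambda=\aleph_0$, we get a continuous well-ordered chain of pure members of $\mathcal D$, running from $C$ to $Q$, with countable successive quotients. By the hypothesis and \ref{G1}, these quotients are $\Sigma$-cyclic. By \ref{G2}, every step of the chain splits.
\end{proof}

\subsection{Krull monoids}\label{sec:2.2}
Our reference is \cite[Chs.~2 and 3]{GeHK06}. Let $H$ be a Krull monoid with class group $G$, and let $G_0$ be the set of classes containing prime divisors. Then $G_0$ generates $G$, and $H$ has the same sets of lengths as the monoid $\mathcal B(G_0)$ of zero-sum sequences over $G_0$. In particular, the two monoids have the same elasticity. We also need the following consequence of \cite{GeGo03} and of the realization theorem for Dedekind domains in \cite[Sect.~3.7]{GeHK06}.

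\begin{theorem}[Geroldinger and G\"obel]\label{thm:GG}
Every simply presented torsion group is realizable.
\end{theorem}

\subsection{Preorders}\label{sec:2.3}
Let $\preceq$ be a preorder on a monoid $P$, written additively. We write $x\prec y$ if $x\preceq y$ and $y\npreceq x$, and we call $\preceq$ \evid{artinian} if there is no infinite chain $x_0\succ x_1\succ\cdots$. An element $u$ is a \evid{$\preceq$-unit} if $u\preceq0\preceq u$. A $\preceq$-non-unit $z$ is \evid{$\preceq$-irreducible} if it is not the sum of two $\preceq$-non-units $z_1,z_2\prec z$. The preorder need not be compatible with the addition.

\begin{theorem}[Tringali {\cite{Tr22}}]\label{thm:T}
If $\preceq$ is artinian, then every $\preceq$-non-unit of $P$ is a non-empty finite sum of $\preceq$-irreducibles.
\end{theorem}

\section{Weighted Sequences and a Closure Theorem}\label{sec:3}

In this section, $G$ is a torsion group, $p$ is a prime, and $\rho\ge1$ is a real number. We first translate a bound on the elasticity into a bound on weights. We then introduce two tools, stable subgroups and sparse sequences, and combine them in Theorem \ref{thm:closure}.

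Given $\Gamma\subseteq G\times\mathbb Q_{>0}$, a \evid{sequence} is an element of the free abelian monoid on $\Gamma$, written multiplicatively. The two projections extend additively to sequences and give the \evid{sum} $\sigma(S)\in G$ and the \evid{weight} $\kk(S)$ of a sequence $S$. We write $\gen S$ for the finite subgroup generated by the sums of the individual terms of $S$. If $ST=U_1\cdots U_r$, we tacitly fix decompositions $U_j=S_jT_j$ with $S=\prod S_j$ and $T=\prod T_j$, and we call $S_j$ the \evid{$S$-part} of $U_j$.

\begin{definition}
Let $N$ be a subgroup of $G$. An \evid{$N$-atom} is a non-empty sequence with sum in $N$, no non-empty proper subsequence of which has its sum in $N$. The set $\Gamma$ is \evid{$\rho$-balanced} if $\sigma(\Gamma)$ generates $G$ and $1/\rho\le\kk(U)\le\rho$ for every $0$-atom $U$.
\end{definition}

Clearly, a sequence with sum in $N$ is a product of $N$-atoms. The following lemma is the classical cross number argument, cf.~\cite{Sk76,Za76}.

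\begin{lemma}\label{lem:balanced}
If $G$ is the class group of a Krull monoid of elasticity at most $\rho$, then there is a maximal $\rho$-balanced set.
\end{lemma}

\begin{proof}
With $G_0$ as in Sect.~\ref{sec:2.2}, give each $g\in G_0$ the weight $1/\ord g$. Let $U$ be an atom of $\mathcal B(G_0)$, and let $m$ be a common multiple of the orders of its terms. Then $U^m$ is a product of $m$ atoms, and also of $m\kk(U)$ atoms of the form $g^{\ord g}$. Hence $1/\rho\le\kk(U)\le\rho$. Since sequences are finite, Zorn's lemma applies.
\end{proof}

From now on, $\Gamma$ is a maximal $\rho$-balanced set. As $G$ is torsion, each of its elements is the sum of a sequence. For $\gamma\in\Gamma$, the sequence $\gamma^{\ord\sigma(\gamma)}$ is a $0$-atom, and so
\begin{equation}\label{eq:order}
1/\rho\le\kk(\gamma)\ord\sigma(\gamma)\le\rho.
\end{equation}
If $T$ is non-empty and $q\sigma(T)=0$ for an integer $q\ge1$, then $T^q$ contains a $0$-atom, and so
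\begin{equation}\label{eq:lower}
\kk(T)\ge1/(\rho q).
\end{equation}
For $\rho=1$, Eq.~\eqref{eq:order} gives $\kk(\gamma)=1/\ord\sigma(\gamma)$, and we then identify $\Gamma$ with a subset of $G$.

\begin{definition}
A subgroup $N$ is \evid{stable} if $(\sigma(U),\kk(U))\in\Gamma$ for every $N$-atom $U$.
\end{definition}

Thus, if $N$ is stable, we can replace any $N$-atom by a single term with the same sum and weight. The next proof is a sunflower-type argument.

\begin{lemma}\label{lem:countable}
Every countable subset of $G$ lies in a countable stable subgroup.
\end{lemma}

\begin{proof}
Let $\gamma=(c,\kappa)\in(G\times\mathbb Q_{>0})\smallsetminus\Gamma$. We claim that there is a finite subgroup $F_\gamma\ni c$ such that no $F_\gamma$-atom has sum $c$ and weight $\kappa$.

By maximality, there is a $0$-atom $V\gamma^m$ over $\Gamma\cup\{\gamma\}$, with $V$ over $\Gamma$, whose weight is outside $[1/\rho,\rho]$. If the claim fails, we can choose $U_1,\dots,U_m$ in turn, each of sum $c$ and weight $\kappa$, so that $U_i$ is an $F_i$-atom for $F_i:=\mathbb Zc+\gen{VU_1\cdots U_{i-1}}$. Take a zero-sum subsequence of $VU_1\cdots U_m$. By downward induction on $i$, its $U_i$-part has sum in $F_i$, and hence is empty or equal to $U_i$. Since $V\gamma^m$ is a $0$-atom, it follows that $VU_1\cdots U_m$ is a $0$-atom over $\Gamma$. It has the same weight as $V\gamma^m$, a contradiction.

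Now, any countable set lies in a countable subgroup $N$ that contains $F_\gamma$ whenever $\gamma\notin\Gamma$ and $\sigma(\gamma)\in N$. If $U$ were an $N$-atom with $\gamma:=(\sigma(U),\kk(U))\notin\Gamma$, it would be an $F_\gamma$-atom. So $N$ is stable.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $N$ be the sum of a non-empty family $(N_i)$ of stable subgroups. Then every $N$-atom is an $N_i$-atom for some $i$. In particular, $N$ is stable.
\end{lemma}

\begin{proof}
An $N$-atom has its sum in a finite subsum of the family. So, by induction, we may assume $N=N_1+N_2$. Fix an $N$-atom $U$. For $i\in\{1,2\}$, call $(i,V)$ a \emph{pair} if each term of $V$ has its sum in $N_{3-i}$ and $UV$ is an $N_i$-atom. We must find a pair with $V$ empty.

Suppose that each term of $V$ has its sum in $N_{3-i}$ and that $\sigma(UV)\in N_i$. In a factorization of $UV$ into $N_i$-atoms, every $U$-part has sum in $N$, so one of them is $U$. Thus $(i,V')$ is a pair for some subsequence $V'$ of $V$. By stability, each element of $N_2$ is the sum of a sequence whose terms have sums in $N_2$. Hence pairs exist.

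Given a pair $(i,V)$, put $\gamma:=(\sigma(UV),\kk(UV))\in\Gamma$ and $o:=\ord\sigma(\gamma)$. The sum of $U\gamma^{o-1}$ is $-\sigma(V)\in N_{3-i}$, so $(3-i,\gamma^a)$ is a pair for some $a\ge0$. If $a\ge1$, then $\kk(U\gamma^a)\ge\kk(UV)+\kk(U)$. But Eq.~\eqref{eq:order} gives $\kk(UV)\le\rho$ for every pair. So the iteration reaches $a=0$.
\end{proof}

We turn to the second tool, which is a way of writing a highly divisible element so that all partial sums of small order are highly divisible too.

\begin{lemma}\label{lem:elim}
Let $M\supseteq G_{p'}$ be a subgroup and $y\in p^nG$. There is a sequence $V$ with $\sigma(V)\in y+M$ such that, for $0\le j\le n$, every $z\in\gen V$ with $p^jz\in M$ lies in $p^{n-j}G$.
\end{lemma}

\begin{proof}
Take a finite set $Y\subseteq\sigma(\Gamma)$ that is minimal subject to $y\in p^n\gen Y+M$. Suppose $\sum_{t\in Y}r_tt\in M$, and let $p^s$ be the highest power of $p$ dividing all the integers $r_t$, say $p^{s+1}\nmid r_u$. If $s\le n$, we multiply by $p^{n-s}$ and use that $G/M$ is a $p$-group to get $p^nu\in p^n\gen{Y\smallsetminus\{u\}}+M$, against minimality. So $p^{n+1}$ divides all the coefficients of such a relation. Consequently, if $z=\sum a_tt$ and $p^jz\in M$, then $p^{n-j}$ divides each $a_t$. Any sequence over $Y$ with sum in $y+M$ will therefore do.
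\end{proof}

\begin{definition}
A sequence $V$ is \evid{$n$-sparse} if, for $0\le j\le n$, every $z\in\gen V$ with $p^jz\in p^\omega G$ lies in $p^{n-j}G$.
\end{definition}

If $V$ is $n$-sparse, $m\le n$, and $\gen{V'}\subseteq\gen V$, then $V'$ is $m$-sparse.

\begin{lemma}\label{lem:sparse}
The following hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{sp1} If $y\in p^{n+e}G$, there is an $n$-sparse $V$ with $\sigma(V)\in y+p^{\omega+e}G$.
\item\label{sp2} Let $F$ be a finite subgroup. For all large $n'$, every $n'$-sparse $V'$ satisfies $\gen{V'}\cap(F+p^\omega G)\subseteq p^\omega G$.
\item\label{sp3} Let $V$ be $n$-sparse. For all large $n'$ and every $n'$-sparse $V'$, the product $VV'$ is $n$-sparse.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{sp1} Apply Lemma \ref{lem:elim} with exponent $n+e$ and $M=p^{\omega+e}G$.

\ref{sp2} Choose $a,b$ with $p^aF\subseteq p^\omega G$ and $F\cap p^bG\subseteq p^\omega G$, and let $n'\ge a+b$. If $z\in\gen{V'}\cap(f+p^\omega G)$ with $f\in F$, then $p^az\in p^\omega G$, so $z\in p^bG$. Hence $f$, and with it $z$, lies in $p^\omega G$.

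\ref{sp3} Let $n'\ge n$ be as in \ref{sp2} for $F=\gen V$. Suppose $p^j(z+z')\in p^\omega G$, with $z\in\gen V$, $z'\in\gen{V'}$, and $j\le n$. By \ref{sp2}, $p^jz'\in p^\omega G$, and then also $p^jz\in p^\omega G$. So $z,z'\in p^{n-j}G$.
\end{proof}

The last ingredient says that, for $\rho=1$, the elements of $\Gamma$ of a given order cannot cluster.

\begin{lemma}\label{lem:cluster}
Assume $\rho=1$, and let $c\in G$ and $q\ge1$. Only finitely many $w\in\Gamma$ of order $q$ have the form $c+\sigma(A)$ with $\kk(A)<1/q^2$.
\end{lemma}

\begin{proof}
Otherwise, these elements generate an infinite group $L$ with $qL=0$, so $L/sL$ is infinite for some prime $s\mid q$. Put $m:=\ord c$, and pick $m$ of them, say $w_i=c+\sigma(A_i)$, that are linearly independent modulo $sL$. Delete zero-sum subsequences from $\prod w_i^{q-1}$ until we are left with a sequence $W$ that contains no $0$-atom. Since $\sigma(W)=-\sum w_i$, each $w_i$ still occurs in $W$, by independence. So $\kk(W)\ge m/q$.

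With $A:=\prod A_i$, the sequence $WA$ has sum $0$, and is therefore a product of $\kk(WA)\ge m/q$ $0$-atoms. The $A$-part of each of these is non-empty and has its sum in $L$, so it weighs at least $1/q$ by Eq.~\eqref{eq:lower}. Hence $\kk(A)\ge m/q^2$, a contradiction.
\end{proof}

We can now prove the result on which the classification rests. The swap in Part 3 of the proof is the usual exchange argument between two optimal solutions of an integer program.

\begin{theorem}\label{thm:closure}
Assume $\rho=1$, and let $N$ be a stable subgroup containing $p^{\omega+e}G_p$ for some $e\in\N$. Then $\bigcap_n(N+p^nG)=N+p^\omega G$.
\end{theorem}

\begin{proof}
Put $K:=N+p^\omega G$, and fix $x\in\bigcap_n(N+p^nG)$. We have to show that $x\in K$. Choose a non-empty sequence $S_0$ with sum $x$, and let $X$ be the finite set of its terms. By stability, each $N$-atom $U$ satisfies $\sigma(U)\in\Gamma$ and $\kk(U)=1/\ord\sigma(U)$.

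\smallskip
\textsc{Part 1:} \emph{The preorder.} An \emph{$n$-completion} of a sequence $S$ over $X$ is an $n$-sparse $V$ with $\sigma(SV)\in N$. Let $\mathcal C$ be the set of sequences over $X$ that have an $n$-completion for every $n$. By Lemma \ref{lem:sparse}\ref{sp3}, $\mathcal C$ is a monoid, so $P:=\sigma(\mathcal C)$ is a subgroup of the finite group $\gen X$.

For $S\in\mathcal C$, let $\mu_n(S)$ be the infimum of $\kk(SV)$ over all $n$-completions $V$. We may factor $SV$ into $N$-atoms and discard those with an empty $S$-part. The remaining weight is a sum of numbers $1/j$, at most one for each term of $S$, with $j\le\max_{g\in X}\ord g$. So the infimum is attained and lies in a finite set independent of $n$. Being non-decreasing in $n$, it is eventually equal to a constant $\mu(S)\ge\kk(S)$. For $z,z'\in P$, define
\[
\nu(z):=\min\{\mu(S)\colon S\in\mathcal C,\ \sigma(S)\in z+K\},
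\qquad z\preceq z'\iff\nu(z)\le\nu(z').
\]
The minimum exists because only finitely many sequences over $X$ have weight below a given bound. The preorder $\preceq$ is artinian, its units are the elements of $P\cap K$, and $\nu(z)$ depends only on $z+K$.

We will show that $P$ has no $\preceq$-irreducibles. Suppose that $z$ is one, and choose $S\in\mathcal C$ with $\sigma(S)\in z+K$ and $\mu(S)=\nu(z)$. Note that $\sigma(S)\notin K$. Take $n_0$ so large that every subsequence $S'$ of $S$ with an $n_0$-completion belongs to $\mathcal C$ and satisfies $\mu_{n_0}(S')=\mu(S')$. Call an $n_0$-completion $V$ of $S$ \emph{optimal} if $\kk(SV)=\mu(S)$.

\smallskip
\textsc{Part 2:} \emph{If $V$ is optimal, then $SV$ is an $N$-atom.} If not, $SV=U_1U_2$ with $U_1,U_2$ non-empty and with sums in $N$. Their $S$-parts $S_1,S_2$ lie in $\mathcal C$, and $\mu(S_i)\le\kk(U_i)<\mu(S)$. So $z=z_1+z_2$, where $z_i\in P\cap(\sigma(S_i)+K)$ and $\nu(z_i)<\nu(z)$. Neither summand is in $K$, for the other would then have the same value of $\nu$ as $z$. This contradicts the irreducibility of $z$.

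It follows that $\mu(S)=1/q$ for an integer $q\ge1$, and that $\sigma(SV)$ is an element of $\Gamma$ of order $q$ whenever $V$ is optimal. For each $n\ge n_0$, fix an $n$-sparse optimal $V_n$.

\smallskip
\textsc{Part 3:} \emph{Let $F$ be a finite subgroup. For all large $n$, each subsequence $A$ of $V_n$ with $\sigma(A)\in F+N$ and $\kk(A)<1/q^2$ has its sum in $p^\omega G$.} Otherwise, there are $c\in F$, an infinite set $I$ of indices, and decompositions $V_n=A_nB_n$ for $n\in I$, with
\[
\sigma(A_n)\in c+N,\qquad \sigma(A_n)\notin p^\omega G,\qquad \kk(A_n)<1/q^2.
\]
By Lemma \ref{lem:sparse}\ref{sp2}, no value of $\sigma(A_n)$ occurs infinitely often. Fix $m\in I$. For all large $n\in I$, the sequence $V_mV_n$ is $n_0$-sparse by Lemma \ref{lem:sparse}\ref{sp3}. Then $B_mA_n$ and $B_nA_m$ are $n_0$-completions of $S$, and
\[
\kk(SB_mA_n)+\kk(SB_nA_m)=2\mu(S).
\]
Neither summand is less than $\mu(S)$, so both completions are optimal. By Part 2, the elements $\sigma(SB_m)+\sigma(A_n)$ lie in $\Gamma$ and have order $q$. There are infinitely many of them, which contradicts Lemma \ref{lem:cluster}.

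\smallskip
\textsc{Part 4:} \emph{The element $z$ does not exist.} Put $t:=q^3+1$. Using Lemma \ref{lem:sparse}\ref{sp2} and Part 3, select $T_1,\dots,T_{t+1}$ in turn among the $V_n$ so that, for $1\le i\le t$ and $F_i:=\gen{T_1\cdots T_i}$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} $\gen{T_{i+1}}\cap(F_i+p^\omega G)\subseteq p^\omega G$;
\item\label{b} each subsequence of $T_{i+1}$ with sum in $F_i+N$ and weight less than $1/q^2$ has its sum in $p^\omega G$.
\end{enumerate}
Let $w_i:=\sigma(ST_i)\in\Gamma\cap N$, and let $r$ be a positive multiple of $q$ with $r\sigma(S)=0$. Then $r\sigma(T_i)=0$, so $T_i^{r-1}T_{i+1}$ has sum $w_{i+1}-w_i\in N$. Factor this sequence into $N$-atoms and replace each atom by its sum. We obtain a sequence $R_i$ over $\Gamma$, each term of which has the weight of the atom it replaces.

The sequence $w_1w_{t+1}^{q-1}R_1\cdots R_t$ has sum $0$. In a factorization into $0$-atoms, at most $q$ atoms involve its first $q$ terms. So we can write $R_i=R_i'R_i''$ with
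\begin{equation}\label{eq:budget}
\sigma(R_1'\cdots R_t')=0\qquad\text{and}\qquad\kk(R_1''\cdots R_t'')\le q.
\end{equation}
Write the product of the $N$-atoms corresponding to the terms of $R_i'$ as $B_iC_{i+1}$, where $B_i$ is a subsequence of $T_i^{r-1}$ and $C_{i+1}$ is a subsequence of $T_{i+1}$. Let $C_1$ and $B_{t+1}$ be empty. The elements $\sigma(B_iC_i)\in\gen{T_i}$ add up to $0$. By \ref{a} and downward induction, each of them lies in $p^\omega G$. Since also $\sigma(B_iC_{i+1})\in N$, we find in succession that $\sigma(B_1),\sigma(C_2),\sigma(B_2),\sigma(C_3),\dots$ all lie in $K$.

Now write $T_{i+1}=C_{i+1}D_{i+1}$, so that $\kk(D_{i+1})\le\kk(R_i'')$. Modulo $K$, we have $\sigma(D_{i+1})\equiv-\sigma(S)$, and hence $\sigma(D_{i+1})\notin p^\omega G$. Modulo $N$, we have $\sigma(D_{i+1})\equiv\sigma(T_i)+\sigma(B_i)\in F_i$. Therefore \ref{b} gives $\kk(R_i'')\ge1/q^2$ for each $i$. By Eq.~\eqref{eq:budget}, $t\le q^3$, which is false.

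\smallskip
\textsc{Part 5:} \emph{Conclusion.} As $P$ has no $\preceq$-irreducibles, Theorem \ref{thm:T} yields $P\subseteq K$. Choose $n$ so large that each of the finitely many sequences over $X$ of weight at most $1$ either is in $\mathcal C$ or has no $n$-completion. Since $x\in N+p^{n+e}G$, Lemma \ref{lem:sparse}\ref{sp1} provides an $n$-sparse $V$ with
\[
x+\sigma(V)\in N+p^{\omega+e}G=N+G_{p'}.
\]
So $\sigma(S_0^dV^d)\in N$ for some positive integer $d$ prime to $p$. Factor $S_0^dV^d$ into $N$-atoms. Each has weight at most $1$, so its $S_0^d$-part is in $\mathcal C$ by the choice of $n$. Hence $dx\in P\subseteq K$. As $G/K$ is a $p$-group, $x\in K$.
\end{proof}

\section{Applications}\label{sec:4}

Sect.~\ref{sec:4.1} contains the structure theorem and the classification. In Sect.~\ref{sec:4.2}, we relax half-factoriality to finite elasticity.

\subsection{Half-factorial monoids}\label{sec:4.1}

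\begin{theorem}\label{thm:structure}
Let the torsion group $G$ be the class group of a half-factorial Krull monoid. For every prime $p$ and every $e\in\N$, the group $G_p/p^\omega G_p$ is the direct sum of a $\Sigma$-cyclic group and a group of cardinality at most $\max(\aleph_0,|p^{\omega+e}G_p|)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:balanced}, there is a maximal $1$-balanced set. Put $Q:=G/p^\omega G\cong G_p/p^\omega G_p$, and let $\mathcal D$ consist of the images in $Q$ of all sums of countable stable subgroups. By Lemmas \ref{lem:countable} and \ref{lem:sum}, one such sum $N_0$ is stable, contains $p^{\omega+e}G_p$, and has cardinality at most $\max(\aleph_0,|p^{\omega+e}G_p|)$. Let $C_0$ be its image. Each $D\in\mathcal D$ containing $C_0$ is the image of a stable subgroup containing $N_0$, so $p^\omega(Q/D)=0$ by Theorem \ref{thm:closure}. Now apply Lemma \ref{lem:hill}.
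\end{proof}

\begin{theorem}\label{thm:class}
Let $G$ be a torsion group such that, for each prime $p$, the group $p^{\omega+e}G_p$ is countable for some $e\in\N$, which may depend on $p$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ is the class group of a half-factorial Dedekind domain.
\item $G$ is the class group of a half-factorial Krull monoid.
\item $G/\bigcap_{n\ge1}nG$ is a direct sum of cyclic groups.
\item $G$ is simply presented.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (a) $\Rightarrow$ (b) is trivial. The group in (c) is $\bigoplus_pG_p/p^\omega G_p$. If (b) holds, then Theorem \ref{thm:structure} shows that each $G_p/p^\omega G_p$ is the direct sum of a $\Sigma$-cyclic group and a countable group, and the latter is $\Sigma$-cyclic by \ref{G1}. Finally, (c) $\Rightarrow$ (d) is Eq.~\eqref{eq:nunke}, and (d) $\Rightarrow$ (a) is Theorem \ref{thm:GG}.
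\end{proof}

\begin{example}\label{exa:bar}
Let $\overline B$ be the torsion subgroup of $\prod_{n\ge1}\mathbb Z/p^n\mathbb Z$. It is not $\Sigma$-cyclic, because it is uncountable while $\overline B/p\overline B$ is countable. Let $T$ be a torsion group with $p^{\omega+e}T_p$ countable for some $e$, and put $G:=\overline B\oplus T$. Then $\overline B$ embeds into $G_p/p^\omega G_p$, so $G$ is not realizable, by Theorem \ref{thm:structure} and \ref{G1}. For instance, we may take for $T$ the group $\mathbb Q/\mathbb Z$, or any torsion group without elements of order $p$.
\end{example}

\subsection{Finite elasticity}\label{sec:4.2}
For $\rho>1$, weights are no longer determined by orders, and the exchange argument above breaks down. For $p$-groups, we can replace it with an argument on isolated points.

Throughout this subsection, $G$ is a $p$-group with $p^\omega G$ bounded or countable, and $\Gamma$ is a maximal $\rho$-balanced set. If $p^\omega G$ is bounded, we put $M:=p^\omega G$ and fix $e$ with $p^eM=0$. Otherwise, we let $M$ be a countable stable subgroup containing $p^\omega G$ and put $e:=0$. For an integer $L\ge1$, let $E_L$ be the set of sums of sequences with at most $L$ terms, each of weight at least $1/L$. Then $G=\bigcup_LE_L$.

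\begin{lemma}\label{lem:isolated}
Each non-empty set $E\subseteq E_L$ contains an element $x$ such that $E\cap(x+p^nG)\subseteq x+M$ for some $n$.
\end{lemma}

\begin{proof}
We first note that every $(p^\omega G)$-atom $U$ has weight at most $\rho$. Indeed, $-\sigma(U)\in p^nG$ for all $n$. Taking $n$ large and applying Lemma \ref{lem:elim} to the zero subgroup, we get a sequence $V$ with $\sigma(UV)=0$ and $\gen V\cap\gen U\subseteq p^\omega G$. In a factorization of $UV$ into $0$-atoms, every $U$-part has sum in $p^\omega G$. So $U$ is contained in a single $0$-atom.

Let $q\ge\rho L$ be a power of $p$. By Eq.~\eqref{eq:order}, $q\sigma(\gamma)=0$ for every $\gamma\in\Gamma$ of weight at least $1/L$. So, for $x,y\in E_L$, there is a sequence $R_{x,y}$ with sum $x-y$ and at most $qL$ terms, each of weight at least $1/L$. We claim that
\begin{equation}\label{eq:eta}
\kk(T)\ge\eta:=1/(\rho qp^e)\qquad\text{if }y-x\notin M\text{ and }\sigma(T)\in y-x+p^\omega G.
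\end{equation}
In the bounded case, this is Eq.~\eqref{eq:lower}. In the other case, factor $R_{x,y}T$ into $M$-atoms. As $x-y\notin M$, some atom has both a non-empty $R_{x,y}$-part and a non-empty $T$-part. Its weight is at least $1/L$, so its sum is killed by $q$, by stability. Then the sum of its $T$-part is killed by $q$ too, and Eq.~\eqref{eq:lower} applies again.

Suppose now that the lemma fails, and pick $x_0\in E$. Given $x_{i-1}\in E$ and sequences $T_1,\dots,T_{i-1}$, take $n$ as in Lemma \ref{lem:sparse}\ref{sp2} for $F=\gen{T_1\cdots T_{i-1}}$. Choose $x_i\in E$ with $x_i-x_{i-1}\in p^nG\smallsetminus M$, and an $n$-sparse $T_i$ with sum in $x_i-x_{i-1}+p^\omega G$. After deleting subsequences, we may assume that $T_i$ contains no $(p^\omega G)$-atom.

Then $T:=T_1\cdots T_t$ contains no $(p^\omega G)$-atom either: for the largest $i$ such that its $T_i$-part is non-empty, that part would have sum in $p^\omega G$. On the other hand, $R_{x_0,x_t}T$ is a product of $(p^\omega G)$-atoms, and each of them must involve a term of $R_{x_0,x_t}$. By Eq.~\eqref{eq:eta}, it follows that $t\eta\le\kk(T)\le\rho qL$, which is false for large $t$.
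\end{proof}

\begin{lemma}\label{lem:detect}
There are integers $n(x)\in\N$ and countable sets $\Delta(c)\subseteq G$, defined for all $x,c\in G$, such that $x-c\in p^{n(x)}G$ implies $x\in\Delta(c)+M$.
\end{lemma}

\begin{proof}
Fix $L$. By Lemma \ref{lem:isolated} and transfinite recursion, we can exhaust $E_L$ by cosets $x_\alpha+p^{n_\alpha}G$ in such a way that $x_\alpha$ lies in no earlier coset, and the elements of $E_L$ first covered at step $\alpha$ lie in $x_\alpha+M$. The cosets are distinct, so a given $c$ lies in at most one of them for each value of $n_\alpha$.

Let $\Delta(c)$ be the countable set of all $x_\alpha$, for all $L$, whose coset contains $c$. Given $x$, choose $L$ with $x\in E_L$, and put $n(x):=n_\alpha$, where $\alpha$ is the step at which $x$ is first covered. If $x-c\in p^{n(x)}G$, then $x_\alpha\in\Delta(c)$, and $x\in x_\alpha+M$.
\end{proof}

\begin{theorem}\label{thm:elastic}
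Let $G$ be a $p$-group with $p^\omega G$ bounded or countable. If $G$ is the class group of a Krull monoid of finite elasticity, then $G$ is simply presented, and hence is the class group of a half-factorial Dedekind domain.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:balanced}, the setting of this subsection applies. Call a countable stable subgroup \emph{good} if it contains $\Delta(c)$ for each of its elements $c$. A union of a chain of stable subgroups is stable, so Lemma \ref{lem:countable} shows that every countable set lies in a good subgroup. In particular, $M\subseteq N_0+p^\omega G$ for some good $N_0$.

Let $N$ be the sum of a family $(N_i)$ of good subgroups that includes $N_0$, and let $x=\sigma(S)\in\bigcap_n(N+p^nG)$. We show that $x\in N+p^\omega G$. By Lemma \ref{lem:sum} and Eq.~\eqref{eq:order}, there is $j$ such that $p^j$ kills $\gen S$ and the sum of every $N$-atom involving a term of $S$. Take $n\ge j+n(\sigma(S'))$ for all subsequences $S'$ of $S$, and pick $y\in p^nG$ with $x+y\in N$. Let $V$ be a sequence with sum $y$, as given by Lemma \ref{lem:elim} for the zero subgroup. Factor $SV$ into $N$-atoms.

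Consider one of these atoms, say $S'V'$, whose $S$-part $S'$ is non-empty, and let $c$ be its sum. Since $p^j\sigma(V')=0$, we have $\sigma(S')-c=-\sigma(V')\in p^{n-j}G$. Hence $\sigma(S')\in\Delta(c)+M$. By Lemma \ref{lem:sum}, $c\in N_i$ for some $i$, and so $\Delta(c)\subseteq N$. Thus $\sigma(S')\in N+p^\omega G$. Adding up over the atoms gives $x\in N+p^\omega G$.

Lemma \ref{lem:hill} now applies to $Q=G/p^\omega G$, with $\mathcal D$ the family of images of sums of good subgroups and $C_0$ the image of $N_0$. Together with \ref{G1}, it shows that $Q$ is $\Sigma$-cyclic. We conclude by Eq.~\eqref{eq:nunke} and Theorem \ref{thm:GG}.
\end{proof}

For example, every Krull domain with class group $\overline B\oplus\mathbb Z(p^\infty)$ has infinite elasticity, no matter how its prime divisors are distributed among the classes.

\section{Closing remarks and open questions}\label{sec:5}

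The hypothesis $p^{\omega+e}G_p\subseteq N$ of Theorem \ref{thm:closure} is used only in Part 5, to produce sparse completions. Parts 1 to 4 hold for every stable subgroup of every torsion group. Removing the hypothesis would show that the first Ulm factor of a realizable torsion group is always a direct sum of cyclic groups. A test case is the direct sum of $\overline B$ and $2^{\aleph_0}$ copies of $\mathbb Z(p^\infty)$, for which our results give no answer. Controlling the higher Ulm factors appears to be a separate matter, and we do not know whether every realizable torsion group is simply presented.

Two further questions are left open. Does Theorem \ref{thm:elastic} hold for all the torsion groups in Theorem \ref{thm:class}? And what is the analogue of Theorem \ref{thm:structure} for mixed groups, where the weight of a class can no longer be read off from its order?

\end{document}
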